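\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ad}[3]{\mbox{$#1_{#2,#3}$}}
\newcommand{\mk}[1]{\mbox{\bf[#1]}}
\newcommand{\nm}[1]{\mbox{$(=R_{#1})$}}

\title[A geometric proof of inductive freeness]
{A geometric proof that Coxeter and crystallographic arrangements are inductively free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barakat and Cuntz showed by computer that crystallographic arrangements are hereditarily inductively free and that Coxeter arrangements are inductively free. We give a short proof of these results. The mirrors of a reflection group which meet a ball, restricted to the mirrors tangent to it, form a family in which one can always delete and restrict. This settles the types $A$, $D$, $E$ and all their restrictions at once, and with a further argument the types $H_3$ and $H_4$. By the classification of crystallographic arrangements only $43$ line arrangements remain, and these fit into one table that can be checked by hand.
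\end{abstract}

\maketitle

\section{Introduction}

An arrangement $\Ac$ is free if its module of derivations $D(\Ac)$ is free. It is \emph{inductively free} if this can be proved from empty arrangements by Terao's addition theorem alone, and \emph{hereditarily} inductively free if all its restrictions to intersections of its hyperplanes are inductively free. A proof of inductive freeness has to order the hyperplanes of $\Ac$, then those of each restriction that occurs, and so on. The difficulty is to keep control of this tree of arrangements.

Barakat and Cuntz \cite{BC} proved that crystallographic arrangements are hereditarily inductively free and that Coxeter arrangements are inductively free. They start from the classification of crystallographic arrangements and construct the trees for the $74$ sporadic ones, and for $H_3$ and $H_4$, by computer. Later Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT} showed uniformly that ideal subarrangements of Weyl arrangements are free. This yields a chain of free subarrangements, but not the tree. Cuntz, R\"ohrle and Schauenburg \cite{CRS} obtained the trees for all ideals by another large computation. They asked for a conceptual proof, in particular for $E_8$. We are not aware of an earlier one.

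In this paper the whole tree comes from a single construction. Take the mirrors which meet an open unit ball, and restrict them to the intersection of the mirrors tangent to the ball. Moving the ball away from a tangent mirror is a deletion, and keeping the two in contact is a restriction. It then suffices to know that the mirrors meeting a ball form a free arrangement. In the types $A$, $D$, $E$ we prove this by rolling the ball along one mirror and taking divided differences.

Like \cite{BC}, we quote the classification of crystallographic arrangements, whose proof uses a computer. Beyond this no computer is needed. Our argument is not free of cases: $43$ arrangements of rank three are treated by the finite check in Table \ref{tab}. The result on Coxeter arrangements depends neither on this table nor on that classification.

Several ingredients have predecessors. Shi \cite{Shi} described ideals of positive roots by the regions of the hyperplanes $\alpha=1$; see \cite{CK} for $H_3$ and $H_4$. Lemma \ref{simple} is an elementary relative of Sommers' theorem on antichains \cite{So}, and the affine spaces in Lemma \ref{radii} resemble the residual subspaces of Heckman and Opdam \cite{HO}. Proposition \ref{ADE} is a case of the theorem of \cite{ABCHT}, for which we give an independent proof. The treatment of $H_4$ rests on the remainders studied by Abe \cite{A16}.

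Section \ref{prel} collects standard facts, and Section \ref{cry} states the classification. Section \ref{ball} contains the construction. It is applied to the types $A$, $D$, $E$ in Section \ref{secADE} and to $H_3$, $H_4$ in Section \ref{secH}. Section \ref{three} deals with rank three, and Section \ref{summary} assembles the results.

\section{Preliminaries on arrangements}\label{prel}

All arrangements are real and central, and we use the notation of \cite{OT}. Thus $L(\Ac)$ is the intersection lattice, $\Ac_X$ the localization, $\Ac^X$ the restriction and $\chi(\Ac)\in\ZZ[t]$ the characteristic polynomial. We view $D(\Ac)$ as the module of polynomial vector fields tangent to all members of $\Ac$, graded by polynomial degree. For $H\in\Ac$ the \emph{triple} $(\Ac,\Ac',\Ac'')$ is given by $\Ac'=\Ac\setminus\{H\}$ and $\Ac''=\Ac^H$. It satisfies $\chi(\Ac')=\chi(\Ac)+\chi(\Ac'')$.

\begin{defin}
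The \emph{inductively free} arrangements form the smallest class which contains the empty arrangements and contains $\Ac$ whenever, for some triple, it contains $\Ac'$ and $\Ac''$ and $\exp\Ac''\subseteq\exp\Ac'$.
\end{defin}

Arrangements of rank at most two are inductively free, and so are products of inductively free arrangements \cite[Prop.\ 2.10]{HR}. The following results of Terao are in \cite[Ch.\ 4]{OT}.

\begin{theor}\label{terao}
Let $(\Ac,\Ac',\Ac'')$ be a triple with $H=\ker\gamma$.
\begin{enumerate}
\item Any two of these statements imply the third: $\Ac$ is free with exponents $b_1,\dots,b_r$; $\Ac'$ is free with exponents $b_1,\dots,b_{r-1},b_r-1$; $\Ac''$ is free with exponents $b_1,\dots,b_{r-1}$.
\item If $\Ac$ and $\Ac'$ are free, then all three statements hold for suitable $b_i$.
\item The exponents of a free arrangement are the roots of its characteristic polynomial.
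\item There is a homogeneous polynomial $q$ of degree $|\Ac'|-|\Ac''|$ such that $\theta(\gamma)\in(\gamma,q)$ for all $\theta\in D(\Ac')$.
\end{enumerate}
\end{theor}

In particular, $\Ac$ is inductively free if $\Ac'$ and $\Ac''$ are and $\chi(\Ac'')$ divides $\chi(\Ac)$. We also use Saito's criterion: in dimension $r$, any $r$ independent homogeneous elements of $D(\Ac)$ whose degrees add up to $|\Ac|$ form a basis.

\begin{defin}
We call $(\Ac',H)$ \emph{tight} if there is a homogeneous $\theta\in D(\Ac')$ of degree $|\Ac'|-|\Ac''|$ which is not tangent to $H$. By Theorem \ref{terao}(4), no smaller degree is possible.
\end{defin}

The next lemma is a variant of the proof of the addition theorem; compare \cite{ABCHT} and \cite{A14}.

\begin{lemma}\label{add}
Suppose that $\Ac'$ is free. Then $\Ac$ is free in each of these cases:
\begin{enumerate}
\item $(\Ac',H)$ is tight;
\item $\exp\Ac'=\{1,a,b\}$ with $1\le a\le b$, and $|\Ac''|\le b+1$.
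\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_r$ be a homogeneous basis of $D(\Ac')$. Write $\theta_i(\gamma)\equiv g_iq$ modulo $\gamma$ with $g_i$ homogeneous.

(1) For the field $\theta=\sum f_i\theta_i$ given by tightness, $\sum f_ig_i$ is a nonzero constant modulo $\gamma$. So some $g_i$ is a nonzero constant, say $g_1=1$. Apply Saito's criterion to $\gamma\theta_1$ and the fields $\theta_i-g_i\theta_1$, $i>1$.

(2) Here $|\Ac'|-|\Ac''|\ge a$. If $(\Ac',H)$ is not tight, then the basis elements $\theta_1,\theta_2$ of degrees $1,a$ are tangent to $H$. Apply Saito's criterion to $\theta_1,\theta_2,\gamma\theta_3$.
\end{proof}

Finally we need one fact on Coxeter arrangements.

\begin{theor}[{\cite[Thm.\ 6.60]{OT}, \cite[Thm.\ 1.12]{OST}}]\label{ost}
The arrangement $\Ac$ of an irreducible finite Coxeter group with exponents $m_1\le\dots\le m_r$ is free with these exponents. For each $H\in\Ac$, the restriction $\Ac^H$ is free with exponents $m_1,\dots,m_{r-1}$.
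\end{theor}

\section{Crystallographic arrangements}\label{cry}

\begin{defin}[\cite{C11}]
Let $\Ac=\{\alpha^\perp\mid\alpha\in R\}$ be a simplicial arrangement, where $\RR\alpha\cap R=\{\pm\alpha\}$ for all $\alpha\in R$. The \emph{simple roots} of a chamber are the inward normals in $R$ of its walls. The pair $(\Ac,R)$ is \emph{crystallographic} if, for every chamber, $R$ lies in the lattice generated by the simple roots. Two pairs are \emph{equivalent} if a linear isomorphism maps one set of roots onto the other.
\end{defin}

Every crystallographic arrangement is a product of irreducible ones. We use the classification \cite{CH12,CH15,C11} in the following form.

\begin{theor}\label{class}
Up to equivalence there are exactly $43$ irreducible crystallographic arrangements of rank three with $|\Ac|=12$ or $|\Ac|\ge14$. Every other irreducible crystallographic arrangement of rank at least three is linearly isomorphic to a restriction of a Coxeter arrangement of type $A$, $D$ or $E$.
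\end{theor}

For the $74$ sporadic arrangements this is read off from the overview table in \cite{CM}; see also \cite{CL}. The $43$ are those labelled $(3,4)$, $(3,5)$ and $(3,10),\dots,(3,50)$ there. The infinite series consist of type $A_r$ and the arrangements defined by $x_1\cdots x_k\prod_{i<j\le r}(x_i^2-x_j^2)$, $0\le k\le r$. The latter is the restriction of $D_{r+k}$ to the subspace $x_i=x_{r+i}$, $i\le k$.

\section{The mirrors meeting a ball}\label{ball}

Let $\Ac$ be the arrangement of a finite reflection group on a Euclidean space $V$. Let $\Phi$ be its root system, normalized to consist of unit vectors. We write $\alpha(x)$ for the inner product.

\begin{defin}
For $x\in V$ put
\[
\Bc(x)=\{\alpha^\perp\mid\alpha\in\Phi,\ |\alpha(x)|<1\},\qquad
E(x)=\{\alpha\in\Phi\mid\alpha(x)=1\},
\]
and $X(x)=E(x)^\perp$. Call $x$ \emph{admissible} if no member of $\Bc(x)$ contains $X(x)$. In this case put
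\[
\Ac(x)=\{H\cap X(x)\mid H\in\Bc(x)\},
\]
an arrangement in $X(x)$.
\end{defin}

So $\Bc(x)$ consists of the mirrors meeting the open unit ball around $x$, and $E(x)$ records the tangent ones. If $E(x)=\emptyset$, then $\Ac(x)=\Bc(x)$. Every $\Bc(x)$ occurs in this way, since we may replace $x$ by $(1+\varepsilon)x$.

\begin{lemma}\label{simple}
Let $\Psi$ be the set of roots in some subspace and $\Delta$ a simple system of $\Psi$. If $\delta(p)\ge1$ for all $\delta\in\Delta$, then $\alpha(p)>1$ for every positive root $\alpha\in\Psi\setminus\Delta$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum c_\delta\delta$. At least two coefficients are positive, so the triangle inequality is strict and $1=\|\alpha\|<\sum c_\delta\le\alpha(p)$.
\end{proof}

Suppose that $|\alpha(p)|\ge1$ for all $\alpha\in\Psi$. Then the lemma applies to the chamber of $\Psi$ containing $p$, and shows that the roots of $\Psi$ with $\alpha(p)=1$ are simple for this chamber. In particular, for admissible $x$ the set $E(x)$ is a simple system of $\Phi\cap X(x)^\perp$, hence linearly independent.

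\begin{lemma}\label{triple}
Let $z$ be admissible and $\beta\in E(z)$. Choose $v$ with $\beta(v)=1$ and $\alpha(v)=0$ for the other $\alpha\in E(z)$. For small $\varepsilon>0$ the points $z^\pm=z\pm\varepsilon v$ are admissible, $E(z^\pm)=E(z)\setminus\{\beta\}$, and $(\Ac(z^-),\Ac(z^+),\Ac(z))$ is a triple.
\end{lemma}

\begin{proof}
The formula for $E(z^\pm)$ is clear, and
\[
\Bc(z^+)=\Bc(z),\qquad \Bc(z^-)=\Bc(z)\cup\{\beta^\perp\}.
\]
The mirror $\beta^\perp$ cuts out the hyperplane $X(z)$ of $X(z^\pm)$, and no member of $\Bc(z)$ contains $X(z)$. All claims follow.
\end{proof}

\begin{lemma}\label{radii}
Let $X\in L(\Ac)$, let $E$ be a simple system of $\Phi\cap X^\perp$, and let $c\in X^\perp$ be the point with $\alpha(c)=1$ for all $\alpha\in E$. For each $Z\in\Ac^X$ there is a number $r_Z>0$ such that for all $y\in X$:
\begin{enumerate}
\item some member of $\Bc(c+y)$ contains $Z$ if and only if $\dist(y,Z)<r_Z$;
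\item if $\dist(y,Z)=r_Z$, then $E(c+y)$ contains a root in $Z^\perp\setminus X^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in X$ be a unit normal of $Z$, and put $\Psi=\Phi\cap Z^\perp$ and $t=u(y)$. The roots of $\Psi$ take the same values at $c+y$ and at $p=c+tu$.

Exactly two simple systems of $\Psi$ contain $E$, namely those of the chambers containing $\pm u+\varepsilon c$. Write them as $E\cup\{\beta_\pm\}$, where $\beta_\pm(\pm u)>0$. By Lemma \ref{simple}, we have $|\alpha(p)|\ge1$ for all $\alpha\in\Psi$ if and only if $\beta_+(p)\ge1$ or $\beta_-(p)\ge1$.

These conditions define two closed half-lines of values of $t$. They are disjoint, since $p$ cannot lie in both chambers. Let $w_0$ be the longest element of the reflection group with simple system $E$. Then $-w_0$ preserves $\Psi$, fixes $c$ and sends $u$ to $-u$. So the half-lines are $t\ge r_Z$ and $t\le-r_Z$ for some $r_Z>0$. At their end points $\beta_\pm(p)=1$.
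\end{proof}

\begin{lemma}\label{last}
If $x$ is admissible and $\Ac(x)\ne\emptyset$, then $\Ac(x)=\Ac(z^-)$ for some admissible $z$ and some $\beta\in E(z)$ with $E(z)=E(x)\cup\{\beta\}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{radii} with $E=E(x)$ and $X=X(x)$, and write $x=c+y$. Small changes of $y$ affect neither $E(x)$ nor $\Bc(x)$. We may therefore assume that $y$ lies on no member of $\Ac^X$, and that
\begin{equation}\label{gen}
(1-\beta(c))\,\alpha(y)\ne(1-\alpha(c))\,\beta(y)
\end{equation}
for all roots $\alpha,\beta$ with $\beta(c)\neq1$ whose restrictions to $X$ are linearly independent.

Let $s>1$ be minimal such that $\dist(sy,Z)=r_Z$ for some $Z\in\Ac^X$. It exists because $\Ac(x)\ne\emptyset$. Put $z=c+sy$ and choose $\beta\in E(z)$ in $Z^\perp\setminus X^\perp$. Then $\beta(c)\ne1$, and a root $\alpha\in E(z)$ outside $Z^\perp$ would contradict \eqref{gen}. Hence $X(z)=Z$. By Lemma \ref{radii}(1), $z$ is admissible, so $E(z)=E\cup\{\beta\}$.

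By Lemma \ref{radii}(2), no $Z'\ne Z$ satisfies $\dist(sy,Z')=r_{Z'}$. Thus $\Ac(z^-)$ consists of $Z$ and all $Z'$ with $\dist(sy,Z')<r_{Z'}$. By the minimality of $s$, this is $\Ac(x)$.
\end{proof}

\begin{propo}\label{reduce}
Suppose that $\chi(\Ac(z))$ divides $\chi(\Ac(z^-))$ for every triple in Lemma \ref{triple}. Then every $\Ac(x)$ is inductively free, and $\Ac$ is hereditarily inductively free. The hypothesis holds if $\Bc(x)$ is free for all $x\in V$.
\end{propo}

\begin{proof}
By Lemmas \ref{last} and \ref{triple}, a nonempty $\Ac(x)$ belongs to a triple $(\Ac(x),\Ac(z^+),\Ac(z))$. The last two members have fewer hyperplanes, so the first claim follows by induction on $|\Ac(x)|$.

Given $X\in L(\Ac)$, choose $E$ and $c$ as in Lemma \ref{radii} and a small generic $y\in X$. By Lemma \ref{simple}, $c+y$ is admissible and $E(c+y)=E$. Since all $r_Z$ are positive, $\Ac(c+y)=\Ac^X$.

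Finally suppose that all $\Bc(x)$ are free. Then Lemma \ref{triple} and Theorem \ref{terao}(2) show by induction on $|E(z)|$ that all $\Ac(z)$ are free. The divisibility follows from Theorem \ref{terao}(2) and (3).
\end{proof}

To verify the hypothesis we roll the ball along one mirror. Let $\dim V\ge2$ and $\gamma\in\Phi$. A \emph{generic ray} for $\gamma$ is a ray in the affine hyperplane $\{p\mid\gamma(p)=1\}$ which starts at the point $\gamma$ and whose direction avoids a suitable finite union of proper subspaces of $\gamma^\perp$.

\begin{lemma}\label{ray}
Along a generic ray, $\Bc(p)$ decreases from $\Ac\setminus\{\gamma^\perp\}$ to $\emptyset$. We have $E(p)=\{\gamma\}$ except at finitely many points $z$. At each of these $E(z)=\{\gamma,\beta\}$ for some root $\beta$, and $\Bc(p)$ changes from $\Bc(z)\cup\{\beta^\perp\}$ to $\Bc(z)$. Every $\Bc(x)$ with $E(x)=\{\gamma\}$ occurs on some generic ray.
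\end{lemma}

\begin{proof}
For a root $\alpha\ne\pm\gamma$ we have $|\alpha(\gamma)|<1$, and $\alpha$ is not constant on a generic ray. So $|\alpha|$ takes the value $1$ exactly once. Three unit vectors are never collinear, so distinct roots $\alpha$ define distinct hyperplanes $\alpha=1$ inside $\gamma=1$. A generic ray misses their pairwise intersections. For the last claim, move $x$ slightly inside $\gamma=1$.
\end{proof}

\section{The arrangements of type $A$, $D$ and $E$}\label{secADE}

\begin{propo}\label{ADE}
If $\Phi$ is irreducible of type $A$, $D$ or $E$, then $\Bc(x)$ is free for all $x$. Hence $\Ac$ is hereditarily inductively free.
\end{propo}

\begin{proof}
We may assume $\dim V\ge2$. It suffices to show that $(\Bc(p),H)$ is tight whenever $E(p)=\{\gamma\}$ and $H=\gamma^\perp$. Indeed, by Lemma \ref{last} every nonempty $\Bc(x)$ has the form $\Bc(p)\cup\{H\}$. So its freeness follows from Lemma \ref{add}(1) by induction on $|\Bc(x)|$.

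We follow a generic ray. At its origin $\Bc(\gamma)=\Ac'=\Ac\setminus\{H\}$. By Theorems \ref{ost} and \ref{terao}(1), $\Ac'$ is free with exponents $m_1,\dots,m_{r-1},m_r-1$. Hence $D(\Ac')$ has larger dimension than $D(\Ac)$ in degree $m_r-1=|\Ac'|-|\Ac^H|$, and $(\Ac',H)$ is tight.

Now let $E(z)=\{\gamma,\beta\}$, $\Bc=\Bc(z)$ and $K=\beta^\perp$. Suppose that $\theta$ shows that $(\Bc\cup\{K\},H)$ is tight. We prove that $(\Bc,H)$ is tight. Note that $\beta(\gamma)\in\{0,\pm\frac12\}$.

If $\beta(\gamma)\le0$, the only further roots in the plane of $\beta$ and $\gamma$ can be $\pm(\beta+\gamma)$, and these take the values $\pm2$ at $z$. So no member of $\Bc$ contains $H\cap K$. Deleting $K$ then removes one hyperplane both from the arrangement and from its restriction to $H$. The required degree is unchanged, and $\theta$ itself will do.

If $\beta(\gamma)=\frac12$, then $\delta=\beta-\gamma$ is a root with $\delta(z)=0$. Its mirror lies in $\Bc$ and contains $H\cap K$, so the required degree drops by one. The reflection $s$ in $\delta^\perp$ fixes $z$, hence preserves $\Bc$, and it exchanges $H$ and $K$. Therefore $\theta^s=s\circ\theta\circ s$ lies in $D(\Bc\cup\{H\})$. Since $\theta$ is tangent to $\delta^\perp$, the fields $\theta$ and $\theta^s$ agree on $\delta^\perp$. So
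\[
\eta=\frac{\theta-\theta^s}{\delta}
\]
is a polynomial vector field of degree $\deg\theta-1$. It is tangent to $\delta^\perp$ because $\eta^s=\eta$. It is tangent to the other members of $\Bc$ because $\theta$ and $\theta^s$ are. It is not tangent to $H$, because $\theta^s$ is and $\theta$ is not. Thus $(\Bc,H)$ is tight.

The last assertion is Proposition \ref{reduce}.
\end{proof}

\begin{remar}
By \cite{Shi}, every order ideal of positive roots of a Weyl group has the form $\{\alpha>0\mid\alpha(x)<1\}$ with $x$ dominant. So in the types $A$, $D$, $E$ we have also reproved the theorem of \cite{CRS} that ideal subarrangements are inductively free.
\end{remar}

\section{The arrangements of type $H_3$ and $H_4$}\label{secH}

\subsection{Type $H_3$}

\begin{propo}\label{H3}
In type $H_3$ every $\Bc(x)$ is free.
\end{propo}

\begin{proof}
We may take $x$ dominant. Then the positive roots of $\Bc(x)$ form an ideal $I$ for the coefficientwise order. We show that every ideal defines a free arrangement.

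Let $\tau=(1+\sqrt5)/2$. In terms of the simple roots, the positive roots are the five roots
\[
(1,0,0),\quad(0,1,0),\quad(\tau,1,0),\quad(1,\tau,0),\quad(\tau,\tau,0)
\]
in a plane $P$, the seven roots
\begin{gather*}
\rho_1=(0,0,1),\quad\rho_2=(0,1,1),\quad\rho_3=(\tau,1,1),\quad\rho_4=(1,\tau,\tau),\\
\rho_5=(\tau,\tau,\tau),\quad\rho_6=(\tau,\tau^2,1),\quad\rho_7=(\tau^2,\tau^2,1),
\end{gather*}
and three roots lying above both $\rho_5$ and $\rho_6$. An ideal containing $\{\rho_5,\rho_6\}$ or $\{\rho_4,\rho_7\}$ has at least $11$ elements. For every other pair $i<j$, eliminating the last coordinate shows that the span of $\rho_i$ and $\rho_j$ contains a root of $P$ below $\rho_j$.

Hence for $|I|\le10$ the arrangement either has rank at most two or is supersolvable with modular element $P^\perp$. It is then free \cite[Thm.\ 4.58]{OT}.

For $|I|\ge11$ remove a maximal root, with mirror $H$. By induction the rest is free with exponents $1\le a\le b$, where $a+b\ge9$ and so $b\ge5$. Since $|\Ac^H|=6$, Lemma \ref{add}(2) applies.
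\end{proof}

\subsection{Type $H_4$}

For an arrangement $\Cc$ in dimension $r$ and $H\in\Cc$ put
\[
e=e(\Cc,H)=|\Cc|-|\Cc^H|,\qquad F(\Cc,H)=\chi(\Cc)-(t-e)\chi(\Cc^H).
\]
The polynomial $F(\Cc,H)$ has degree at most $r-2$ and vanishes at $t=1$. It is zero if and only if $\chi(\Cc^H)$ divides $\chi(\Cc)$. Let $\kappa(\Cc,H)$ be its coefficient of $t^{r-2}$. We quote one inequality.

\begin{theor}[{\cite[Thm.\ 1.1]{A14}, \cite[Thm.\ 1.7]{A16}}]\label{abe}
If $r=3$, then $\kappa(\Cc,H)\ge0$.
\end{theor}

The number $\kappa$ is local:
\begin{equation}\label{local}
\kappa(\Cc,H)=\sum_U\kappa(\Cc_U,H),
\end{equation}
where $U\in L(\Cc)$ runs over the flats of codimension three in $H$, the codimension being taken in the whole space. To see this, let $b_2(\Cc)=\sum_Y(|\Cc_Y|-1)$, summed over the flats $Y$ of codimension two. This is the coefficient of $t^{r-2}$ in $\chi(\Cc)$. The flats $Y\subset H$ contribute $|\Cc|-1$, and $e-1=\sum_{Y\in\Cc^H}(|\Cc_Y|-2)$. Therefore
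\begin{align*}
\kappa(\Cc,H)&=b_2(\Cc)-b_2(\Cc^H)-e\,|\Cc^H|\\
&=\sum_{Y\not\subset H}(|\Cc_Y|-1)-b_2(\Cc^H)-\sum_{\substack{Y,Y'\in\Cc^H\\ Y\ne Y'}}(|\Cc_Y|-2),
\end{align*}
where the last sum is over ordered pairs. Each term, including each term of $b_2(\Cc^H)$, belongs to exactly one $U$. This proves \eqref{local}.

\begin{propo}\label{H4}
The hypothesis of Proposition \ref{reduce} holds in type $H_4$.
\end{propo}

\begin{proof}
Let $E(p)=\{\gamma\}$, $H=\gamma^\perp$ and $\Cc=\Bc(p)\cup\{H\}$. For $U$ as in \eqref{local}, both $\Cc_U$ and $\Cc_U\setminus\{H\}$ consist of the mirrors of $\Phi\cap U^\perp$ meeting some unit ball. This root system has type $H_3$ or $A_3$, or it is reducible, in which case all its subarrangements are free. So both arrangements are free, and $\kappa(\Cc_U,H)=0$. By \eqref{local},
\begin{equation}\label{lam}
F(\Cc,H)=\lambda(p)\,(t-1)\quad\text{for some number }\lambda(p).
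\end{equation}

We claim that $\lambda$ does not decrease along a generic ray. Let $E(z)=\{\gamma,\beta\}$, and put $K=\beta^\perp$, $Z=H\cap K$, $\Cc=\Bc(z)\cup\{H,K\}$ and $e=e(\Cc,H)$. The jump at $z$ is
\[
J=F(\Cc\setminus\{K\},H)-F(\Cc,H),
\]
a scalar multiple of $t-1$ by \eqref{lam}. We compute it by deletion and restriction.

Suppose that no member of $\Bc(z)$ contains $Z$, that is, $z$ is admissible. Then
\[
J=\chi(\Cc^K)-(t-e)\chi(\Cc^Z).
\]
Its coefficient of $t^2$ vanishes, so $e=e(\Cc^K,Z)$ and $J=F(\Cc^K,Z)$. By Theorem \ref{abe} this is a nonnegative multiple of $t-1$.

Otherwise $J=\chi(\Cc^K)-\chi(\Cc^H)$. Its coefficient of $t^2$ gives $|\Cc^K|=|\Cc^H|$, whence
\[
(t-e)J=F(\Cc,H)-F(\Cc,K).
\]
Equation \eqref{lam} also applies to $(\Cc,K)$, by taking a point near $z$ with $\beta=1$ and $\gamma<1$. So the right side has degree at most one, which forces $J=0$. This proves the claim.

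At the origin of the ray $\lambda=0$ by Theorem \ref{ost}. Far out the arrangement is $\{H\}$, and again $\lambda=0$. Hence $\lambda$ and all jumps vanish.

The vanishing of $\lambda$ is the required divisibility for $|E(z)|=1$. If $z$ is admissible and $E(z)=\{\gamma,\beta\}$, then the triple for $\gamma$ has $\Ac(z^-)=\Cc^K$ and $\Ac(z)=\Cc^Z$. A small move of $z$ inside $\gamma=\beta=1$ puts it on a generic ray, so the divisibility is the equation $J=0$. For $|E(z)|\ge3$ the arrangements $\Ac(z^\pm)$ have rank at most two and are free, so Theorem \ref{terao} applies.
\end{proof}

\section{The remaining arrangements of rank three}\label{three}

We build the $43$ arrangements of Theorem \ref{class} from $B_3$ by adding one line at a time. The shapes were suggested by Gr\"unbaum's catalogue \cite{Gr} and by the picture of the largest one in \cite{C19}, but the proof uses neither.

We write $abc$ for the pair of vectors $\pm(a,b,c)\in\ZZ^3$, with a bar for a minus sign. The root system of type $B_3$ is
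\[
R_0=\{100,\ 010,\ 001,\ 110,\ 1\bar10,\ 101,\ 10\bar1,\ 011,\ 01\bar1\}.
\]
Its arrangement is simplicial and, being a restriction of $D_6$, inductively free. Its exponents are $1,3,5$.

Let $R\supseteq R_0$ be a set of such pairs and $\beta$ a new one. Let $n$ be the number of planes spanned by $\beta$ and an element of $R$, and $d$ the number of those which contain only one pair of $R$. We write $\beta_{n,d}$ for this step. We call it \emph{regular} if in each of the other $n-d$ planes $\beta$ is the sum of its two neighbours in the cyclic order.

\begin{lemma}\label{steps}
Let $R$ arise from $R_0$ by a sequence of steps $\beta_{n,d}$, and let $\Ac$ be its arrangement.
\begin{enumerate}
\item Start with the exponents $\{1,3,5\}$. Suppose that at each step the current exponents can be written as $\{1,n-1,m\}$, and replace them by $\{1,n-1,m+1\}$. Then $\Ac$ is inductively free.
\item If all steps are regular and $\sum(2d-n)=0$, then $(\Ac,R)$ is irreducible and crystallographic.
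\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction to $\beta^\perp$ has rank two and exponents $\{1,n-1\}$.

(2) Let $f_1$ and $f_2$ count the edges and regions in the projective plane. The arrangement is simplicial if and only if $2f_1-3f_2=0$. A step adds $n+d$ edges and $n$ regions, so it changes this number by $2d-n$. Hence $\Ac$ is simplicial. It is irreducible because it contains $B_3$.

In any plane, two neighbouring roots generate a lattice which contains all roots of that plane. This holds for $R_0$ and is preserved by regular steps. The simple roots of two adjacent chambers can be written as $\alpha,\alpha_1,\alpha_2$ and $-\alpha,\alpha_1',\alpha_2'$, where $\alpha_i$ and $\alpha_i'$ span the same plane with $\alpha$. In this plane $-\alpha_i$ and $\alpha_i'$ are the neighbours of $\alpha$. So both chambers give the same lattice, and hence all chambers do. Every root is simple for some chamber and thus lies in this lattice.
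\end{proof}

Each of our sets generates $\ZZ^3$. Therefore
\[
\omega(R)=\det\sum_{\pm\alpha\in R}\alpha\alpha^{\mathsf T},
\]
with one term for each pair, is invariant under equivalence.

Each row of Table \ref{tab} starts from the set on the left and performs the steps in order. The symbol $(=R_i)$ names the set reached so far. A mark \mk{$N$; $\omega$} gives the number of pairs and the invariant of a set with $\sum(2d-n)=0$. We omit $\omega$ if $N$ occurs only once.

{\small
\renewcommand{\arraystretch}{1.35}
\begin{longtable}{p{0.16\textwidth}|p{0.76\textwidth}}
\caption{The $43$ arrangements of rank three.}\label{tab}\\
start & steps\\ \hline
\endfirsthead
start & steps\\ \hline
\endhead
$R_0$ & \ad{1\bar11}{6}{3}, \ad{1\bar1\bar1}{6}{3} \nm{1}\\ \hline
$R_1$ & \ad{111}{6}{3} \mk{12; 486} \nm{2}, \ad{102}{7}{4}, \ad{012}{7}{3} \mk{14} \nm{3}, \ad{112}{8}{4} \mk{15}, \ad{201}{8}{4} \mk{16; 2100} \nm{4}, \ad{021}{8}{4} \mk{17; 2940}\\ \hline
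$R_1$ & \ad{1\bar12}{6}{4}, \ad{102}{7}{4}, \ad{01\bar2}{7}{3}, \ad{2\bar11}{8}{4}, \ad{1\bar21}{8}{3} \mk{16; 2401}\\ \hline
$R_3$ & \ad{11\bar1}{8}{5}, \ad{10\bar2}{8}{4}, \ad{01\bar2}{8}{3} \mk{17; 3025}\\ \hline
$R_4$ & \ad{211}{9}{5}, \ad{212}{9}{4} \mk{18; 3844}, \ad{021}{10}{6}, \ad{121}{10}{5}, \ad{122}{10}{4} \mk{21; 8192}\\ \hline
$R_2$ & \ad{201}{7}{4}, \ad{021}{7}{4}, \ad{211}{8}{5}, \ad{121}{8}{4} \nm{5}, \ad{112}{8}{2} \mk{17; 3136} \nm{6}\\ \hline
$R_5$ & \ad{210}{9}{4}, \ad{120}{9}{4}, \ad{2\bar10}{9}{4}, \ad{1\bar20}{9}{4} \mk{20; 6912}\\ \hline
$R_6$ & any subset of $\{210,120,2\bar10,1\bar20\}$, always with $(n,d)=(10,5)$: \mk{18; 4256}, \mk{19; 5520}, \mk{19; 5632}, \mk{19; 5776}, \mk{20; 7296}, \mk{21; 9216}\\ \hline
$R_6$ with $210$, $120$ & \ad{11\bar1}{10}{5} \mk{20; 6945} \nm{7}, \ad{221}{10}{5} \mk{21; 8640}\\ \hline
$R_7$ & \ad{102}{11}{6}, \ad{012}{11}{5} \mk{22}, \ad{221}{12}{7}, \ad{212}{12}{6}, \ad{122}{12}{5} \mk{25; 19652}\\ \hline
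$R_1$ & \ad{2\bar10}{6}{3} \mk{12; 504}, \ad{1\bar20}{6}{3} \nm{8}\\ \hline
$R_8$ & \ad{111}{8}{5}, \ad{2\bar11}{8}{4}, \ad{1\bar21}{8}{4}, \ad{11\bar1}{8}{4}, \ad{2\bar1\bar1}{8}{4}, \ad{1\bar2\bar1}{8}{3} \mk{19; 5616}, \ad{1\bar12}{12}{8}, \ad{012}{12}{7}, \ad{10\bar2}{12}{6}, \ad{201}{12}{5}, \ad{02\bar1}{12}{5}, \ad{2\bar2\bar1}{12}{5} \mk{25; 24276}\\ \hline
$R_8$ & \ad{102}{8}{6}, \ad{1\bar12}{8}{5}, \ad{01\bar2}{8}{4}, \ad{10\bar2}{8}{4}, \ad{1\bar1\bar2}{8}{3}, \ad{012}{8}{2} \mk{19; 5952}, \ad{2\bar11}{12}{7}, \ad{1\bar21}{12}{6}, \ad{2\bar1\bar1}{12}{7}, \ad{1\bar2\bar1}{12}{6} \nm{9}, \ad{111}{12}{5}, \ad{11\bar1}{12}{5} \mk{25; 21756} \nm{10}\\ \hline
$R_9$ & \ad{2\bar21}{12}{5}, \ad{2\bar2\bar1}{12}{5} \mk{25; 21460}, \ad{111}{14}{7} \mk{26; 26332}\\ \hline
$R_{10}$ & any subset of $\{201,20\bar1,021,02\bar1,2\bar21,2\bar2\bar1\}$, always with $(n,d)=(14,7)$: \mk{26; 26488}, \mk{27; 31668}, \mk{27; 31924}, \mk{27; 32148}, \mk{28; 38096}, \mk{28; 38304}, \mk{28; 38880}, \mk{29; 45100}, \mk{29; 45260}, \mk{29; 45612}, \mk{30}, \mk{31; 62436}\\ \hline
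$R_{10}$ & \ad{103}{14}{9}, \ad{1\bar13}{14}{8}, \ad{01\bar3}{14}{7}, \ad{10\bar3}{14}{7}, \ad{1\bar1\bar3}{14}{6}, \ad{013}{14}{5} \mk{31; 69888}\\ \hline
$R_{10}$ with $201$, $20\bar1$, $021$, $02\bar1$ & \ad{210}{16}{9}, \ad{120}{16}{9}, \ad{112}{16}{8}, \ad{211}{17}{8}, \ad{121}{17}{7} \mk{34}, \ad{11\bar2}{18}{10}, \ad{21\bar1}{18}{9}, \ad{12\bar1}{18}{8} \mk{37}\\ \hline
\end{longtable}}

An entry is checked by sorting the earlier roots modulo $\beta$. For example, add $\beta=102$ to $R_2$. The plane through $\beta$ and $abc$ is determined by the ratio $(c-2a)/b$:
\[
\begin{array}{c|c|c|c|c|c|c}
\infty&1&-1&0&-2&2&3\\ \hline
100,\ 001,\ 101,\ 10\bar1&011,\ 1\bar11&111,\ 01\bar1&010&110&1\bar10&1\bar1\bar1
\end{array}
\]
So $(n,d)=(7,4)$. The step is regular because, as vectors,
\[
102=101+001=011+1\bar11=111+0\bar11.
\]
The exponents change from $\{1,5,6\}$ to $\{1,6,6\}$.

The two rows with arbitrary subsets need little checking. In the first, the four new roots lie in one plane already spanned by $R_6$. In the second, any two of the six new roots span a plane containing at least two pairs of $R_{10}$. So $(n,d)$ does not depend on the subset. The twelve marks in the second row correspond to the nonempty subsets of a hexagon up to symmetry.

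\begin{propo}\label{rk3}
The $43$ arrangements of Theorem \ref{class} are inductively free.
\end{propo}

\begin{proof}
All steps in Table \ref{tab} are regular and satisfy the condition in Lemma \ref{steps}(1). So the marked sets define inductively free, irreducible crystallographic arrangements. There are $43$ marks, each with $N=12$ or $N\ge14$. They are pairwise distinct, so the marked sets are pairwise inequivalent. By Theorem \ref{class} they represent all $43$ classes.
\end{proof}

\section{Summary}\label{summary}

\begin{theor}
Crystallographic arrangements are hereditarily inductively free.
\end{theor}

\begin{proof}
A restriction of a product is a product of restrictions. So it suffices to treat an irreducible crystallographic arrangement $\Ac$, and we may assume that its rank is at least three. If $\Ac$ is a restriction of an arrangement of type $A$, $D$ or $E$, then so are all its restrictions, and Proposition \ref{ADE} applies. Otherwise $\Ac$ has rank three and is inductively free by Theorem \ref{class} and Proposition \ref{rk3}. Its proper restrictions have rank at most two.
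\end{proof}

\begin{theor}
Coxeter arrangements are hereditarily inductively free.
\end{theor}

\begin{proof}
Again we may assume that the arrangement is irreducible of rank at least three. Proposition \ref{ADE} covers the types $A$, $D$, $E$. It also covers $B_r$ and $F_4$, which are restrictions of $D_{2r}$ and $E_7$ respectively (see Section \ref{cry} and \cite{CM}). For $H_3$ and $H_4$ combine Propositions \ref{H3} and \ref{H4} with Proposition \ref{reduce}.
\end{proof}

\end{document}
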